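# Subhorizon Damping of Cosmological Perturbations in a Self-Interacting Plasma to All Orders in the Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic scalar perturbations of a thermal $O(N)$ plasma with quartic coupling $\lambda$, mixed with a perfect radiation fluid, are solved at $N=\infty$ without expanding in $\lambda$. For the pure plasma the density contrast decays as $x^{1/2}\exp[-\frac{3\sqrt3}{4}(m^2x/T^2)^{1/3}]$, where $x=k\eta$ and $m$ is the thermal mass. Its amplitude is shown to be nonzero at every coupling. At weak coupling one function of $m^2x/T^2$ joins this law to collisionless damping, with a uniform error bound. A fluid admixture leaves a tail of order $x^{-2}$. The damping weaker than $1/x$ that was found with Padé approximants is therefore a transient.

---

The fate of a density perturbation inside the horizon is decided by the way in which matter transports stress. Two limits are well understood in the radiation era. A *perfect fluid* carries sound waves of constant amplitude and speed $c_s=1/\sqrt3$. In a *collisionless* plasma the density contrast oscillates at the speed of light and falls off as $1/x$, where $x=k\eta$ and $\eta$ is conformal time [2]. A *self-interacting* plasma differs from both even before collisions set in, because its particles have a thermal mass that fluctuates with the density. What is the damping law of such a medium?

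Nachbagauer, Rebhan, and Schwarz studied this question for scalar fields through order $\lambda^{3/2}$ [3–5]. Their series fails at large $x$ for every $\lambda>0$. They replaced it by a Padé approximant, expected to hold for $\lambda\lesssim1$ and $x\lesssim10\pi$. The outcome, as summarized by Schwarz [1], is that the coupling reduces the superhorizon anisotropic pressure, and that subhorizon oscillations are slower than light and damped more weakly than $1/x$. These authors also summed all mass insertions in one diagram. They saw that its discontinuity vanishes exponentially at the light cone and that it decays faster than $\sin x/x$. They observed, too, that the density contrast follows the response kernel at large $x$. The other diagrams were not summed.

Later work treats flat-space correlators of massive quasiparticles [7] and the collisionless response of thermal fields in an expanding universe [8]. Young proved upper bounds $\exp(-\epsilon t^{1/3})$ for relativistic Vlasov–Poisson plasmas [9]. Phase mixing and Landau damping have also been studied on prescribed expanding backgrounds [10]. To my knowledge the Einstein equations for the interacting plasma have not been solved beyond the Padé approximation. I solve them here in the large $N$ limit.

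*The model* consists of $N$ conformally coupled scalars with interaction $3\lambda(\phi^2)^2/(N+2)$. At $N=\infty$ each component obeys a linear wave equation with a self-consistent mass. For physical wave numbers much smaller than that mass, this becomes the Liouville equation for a distribution $f$ of particles with energy $E=\sqrt{p^2+m^2}$. Per field component,

$$m^2=12\lambda\int_p\frac fE,\qquad T^{\mu\nu}=\int_p\frac{p^\mu p^\nu}{E}f+g^{\mu\nu}\frac{m^4}{48\lambda},\qquad \int_p\equiv\int\frac{d^3p}{(2\pi)^3}.\tag{1}$$

This is the collisionless part of the kinetic theory of [6]. As in [3–5], vacuum fluctuations and the running of $\lambda$ are dropped. Then $T^{\mu\nu}$ is conserved and traceless, and the model is conformally invariant. The results below concern this model, coupled to the linearized Einstein equations.

I set the comoving temperature to one and write

$$n=\frac1{e^E-1},\qquad h=-\frac{dn}{dE},\qquad \mu=\frac mT,\qquad y=\mu^2x .$$

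The background energy density per component is $\rho$. By the gap equation in (1), $\mu$ increases with $\lambda$ from $0$ to $\infty$. At weak coupling $\mu^2=\lambda+O(\lambda^{3/2})$ and $\rho=\pi^2/30+O(\lambda)$. The plasma carries a fraction $\alpha\in(0,1]$ of the total energy, and a radiation fluid carries the rest. The metric is

$$ds^2=a^2\left[-(1+2\Psi)d\eta^2+(1-2\Phi)d{\bf x}^2\right],\qquad a\propto\eta,\qquad\Theta\equiv\Phi+\Psi .$$

Let $\Delta(x)$ be the comoving density contrast of the plasma in the regular adiabatic mode, normalized by $\Psi(0)=2$. Define the envelope

$${\cal E}(x)=\frac{(1+y)^{3/2}}{1+x}\exp\Big(-\frac{3\sqrt3}{4}y^{1/3}\Big).\tag{2}$$

*The results* involve a number $Z_1$, which is fixed by the recursion (16) below. It satisfies $6/5\le Z_1\le8/5$ for all $\lambda$ and $\alpha$.

**(A)** For $\alpha=1$, any $\lambda>0$, and $x\to\infty$,

$$\Delta=\frac{Z_1\mu^3}{2\pi^2\rho}\sqrt{\frac{2\pi x}{3}}\;e^{-\frac{3\sqrt3}{4}y^{1/3}}\left[\cos\Big(x-\frac34y^{1/3}+\frac\pi4\Big)+O(x^{-1/3})\right].\tag{3}$$

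**(B)** There are constants $\lambda_0,C>0$ such that, for all $0<\lambda\le\lambda_0$, all $\alpha$, and all $x\ge1$,

$$\Delta=\frac{4Z_1}{x}\,\frac{15}{4\pi^4}\int_0^\infty dE\,E^4h(E)\sin\Big(x-\frac{y}{2E^2}\Big)+r .\tag{4}$$

For $\alpha=1$ the remainder obeys $|r|\le C[\lambda\ln(1/\lambda)+x^{-2/3}]\,{\cal E}$. For $\alpha<1$ it obeys $|r|\le C[\lambda\ln(1/\lambda)\,{\cal E}+x^{-2}\ln(2+x)]$.

**(C)** For $\alpha<1$, any $\lambda>0$, and $x\to\infty$,

$$\Delta=x^{-2}\,{\rm Re}\big(Be^{-ic_sx}\big)+O(x^{-3}).\tag{5}$$

The constant $B$ is given in (26). For each $\lambda$ it vanishes for at most finitely many $\alpha$.

**(D)** On superhorizon scales, with $v=p/E$,

$$\frac{\Phi(0)}{\Psi(0)}=1+\frac25\,\alpha\,\overline{v^2},\qquad \overline{v^2}=\frac{\int_p h\,p^2v^2}{\int_p h\,p^2},\tag{6}$$

and $\overline{v^2}$ is a strictly decreasing function of $\lambda$.

The derivation first reduces the interacting plasma to independent streams. A positivity argument then fixes their amplitude at the speed of light, which controls the behavior at large $x$.

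*The response of the plasma* can be computed in the conformally related metric $-(1+2\Theta)d\eta^2+d{\bf x}^2$, where the particle Hamiltonian is $(1+\Theta)E$. Let $u$ be the velocity component along ${\bf k}$, put $\sigma=\delta m^2/2$, and define $\hat\Theta(\omega)=\int_0^\infty e^{i\omega x}\Theta\,dx$. The retarded solution of the linearized Liouville equation is

$$\widehat{\delta f}=-h\,\Big(\hat\Theta E+\frac{\hat\sigma}E\Big)\frac{u}{u-\omega}.$$

The phase-space measure is $E^2dE\,du/4\pi^2$ on the region $E>M(u)\equiv\mu/\sqrt{1-u^2}$. For $j=0,2,4$ define

$$W_j(M)=\frac1{4\pi^2}\int_M^\infty hE^jdE,\qquad w_j(u)=W_j(M(u)),\qquad L_j(\omega)=\int_{-1}^1\frac{u\,w_j(u)}{u-\omega}\,du .$$

Linearizing (1) gives

$$\sigma\Big(\frac1{6\lambda}+J\Big)=\int_p\frac{\delta f}E,\qquad\delta\rho=\int_pE\,\delta f,\qquad J\equiv\int_p\frac n{E^3}.$$

The terms in $\delta\rho$ that contain $\sigma$ explicitly cancel by the gap equation. The substitutions $E=\mu\cosh\theta$ in $J$ and $u=\tanh\theta$ in $L_0$ show that $J=-L_0(1)$. Therefore $\hat\sigma=-b\hat\Theta$ and $\widehat{\delta\rho}=-R\hat\Theta$, with

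$$D=\frac1{6\lambda}+L_0(\omega)-L_0(1),\qquad b=\frac{L_2}D,\qquad R=L_4-\frac{L_2^2}{D}.\tag{7}$$

The functions $w_j$, extended by zero, are smooth. Hence the $L_j$ are analytic off $[-1,1]$ and continuous up to both sides of this cut.

The function $D$ *has no zeros*, neither off the cut nor on it. This follows by an argument of Penrose type from $L_0=\int w_0u^2/(u^2-\omega^2)\,du$:

- For nonreal $\omega^2$, ${\rm Im}\,D$ has the sign of ${\rm Im}\,\omega^2$.
- For $\omega^2\le0$ and for $\omega^2\ge1$, one has $L_0(\omega)\ge L_0(1)$, so $D\ge1/(6\lambda)$.
- For $0<|u|<1$, ${\rm Im}\,D(u\pm i0)=\pm\pi uw_0\ne0$.

The plasma thus has no undamped or growing collective scalar mode at any coupling.

Since $R=O(\omega^{-2})$, Cauchy's formula represents $R$ by its discontinuity. With the identity ${\rm Im}(b^2D)=2\,{\rm Re}\,b\;{\rm Im}(bD)-|b|^2\,{\rm Im}\,D$ one obtains

$$\frac{R(\omega)}{4\rho}=\int_{-1}^1\frac{u\,P(u)}{u-\omega}du,\qquad P(u)=\frac1{16\pi^2\rho}\int_{M(u)}^\infty h\,\big|E^2-b(u+i0)\big|^2dE .\tag{8}$$

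So $P$ is even, and it is positive on $(-1,1)$. Averages with $P$ are denoted by $\langle\cdot\rangle_P$. The first moments are

$$\langle1\rangle_P=1,\qquad\langle u^2\rangle_P=\frac13,\qquad\langle u^4\rangle_P=\frac19+\frac4{45}\overline{v^2}.\tag{9}$$

For the first identity, note that $R(0)$ is the response of the static solution $f=n((1+\Theta)E)$. This is an equilibrium with $\delta T/T=-\Theta$, and $\rho\propto T^4$ gives $R(0)=4\rho$. The other two follow by expanding (7) and (8) at large $\omega$:

$$4\rho\langle u^2\rangle_P=\int_phE^2u^2,\qquad4\rho\langle u^4\rangle_P=\int_phE^2u^4+\frac{(\int_phu^2)^2}{D(\infty)} .$$

Integration by parts and (1) give $\int_phE^2u^2=4\rho/3$ and $\int_phu^2=\mu^2D(\infty)/3$. Using $\mu^2v^2=p^2(1-v^2)$, one finds $\langle u^4\rangle_P=\overline{v^2}/5+(1-\overline{v^2})/9$, which is (9).

Eq. (7) can be checked against the diagrammatic calculation. With $Q=\omega\,{\rm artanh}(1/\omega)$ and $S=\sqrt{\omega^2-1}$, its ingredients have the expansions

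$$L_4\simeq\frac{2\pi^2}{15}(1-Q)+\frac{\mu^2}{12S^2}-\frac{\mu^3\omega}{12\pi S^3},\qquad L_2\simeq\frac{1-Q}6-\frac\mu{4\pi}\Big(1-\frac\omega S\Big),\qquad D\simeq\frac1{6\lambda}-\frac{S^2-\omega S}{4\pi\mu}.$$

Insert $\mu^2\simeq\lambda-3\lambda^{3/2}/\pi$ and $4\rho\simeq2\pi^2/15-\lambda/4+\lambda^{3/2}/\pi$. Then $-R/(4\rho)-1/4$ reproduces every term of the structure function $A$ in Eq. (4.8) of [4].

*The adiabatic mode* starts in local equilibrium, with a temperature contrast $F_0$ in the conformal frame. This state is the static solution in the potential $-F_0$, so the later deviation from it is the retarded response to $\Theta+F_0$. By (8) the result is $\delta\rho=4\rho\langle F\rangle_P$, where

$$F'=-iu\,(F+\Theta),\qquad F(u,0)=F_0,\tag{10}$$

and a prime denotes $\partial_x$. Energy and momentum conservation, together with (9), identify the momentum density as $4\rho\langle uF\rangle_P$ and the longitudinal pressure perturbation as $4\rho\langle u^2F\rangle_P$. Tracelessness fixes the transverse pressure. The interacting plasma therefore acts on the metric exactly like free streams with velocity distribution $P$.

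The radiation fluid is equivalent to two streams (10) with $u=\pm c_s$. Let $\langle\cdot\rangle$ denote the average with the total measure $\alpha P\,du+\frac{1-\alpha}2(\delta_{c_s}+\delta_{-c_s})$, and put

$$V=3i\langle uF\rangle,\qquad\Sigma=\langle(3u^2-1)F\rangle,\qquad Y=i\langle u^3F\rangle,\qquad q_j=\langle u^{2j}\rangle .$$

Undoing the conformal transformation adds $4\Phi$ to each density contrast. In particular,

$$\Delta=4\Big(\langle F\rangle_P+\Phi+\frac{3i}x\langle uF\rangle_P\Big).\tag{11}$$

The Poisson equation and the traceless Einstein equation [11] become

$$\Phi=-\frac{6}{x^2+6}\Big(\langle F\rangle+\frac Vx\Big),\qquad\Theta=2\Phi+\frac{6\Sigma}{x^2}.\tag{12}$$

Eq. (10) implies $\langle F\rangle'=-V/3$, $V'=\langle F\rangle+\Sigma+\Theta$, and $\Sigma'=V/3-3Y$. With these relations, differentiating the Poisson equation gives the first of the two remaining Einstein equations,

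$$x^2\Phi'+x\Psi=2V,\qquad(x\Phi)''+x\Phi=\frac{x\Theta}3-\Theta' .\tag{13}$$

Differentiating the first gives the second. It is therefore enough to solve (10) and (12).

Following [2], I use a power series,

$$\Theta=\Theta(0)+\sum_{n\ge1}\frac{(-1)^nz_nx^{2n}}{(2n)!},\qquad z_0\equiv F_0+\Theta(0).$$

Put $\beta=3q_2-\frac13=\frac4{15}\alpha\overline{v^2}$. At order $x^{2n}$ of (12), the new coefficient of $\Theta$ is multiplied by

$$1+\frac2{2n+1}+\frac{6\beta}{(2n+1)(2n+2)}>0 .$$

Hence there is a unique formal solution for each $F_0$. The lowest order gives

$$F_0=-3(1+\beta)z_0,\qquad\Psi(0)=2z_0,\qquad\Phi(0)=(2+3\beta)z_0 .\tag{14}$$

Our normalization is $z_0=1$, and (6) follows.

To prove the monotonicity in (D), put $E=\mu\gamma$. Then $\overline{v^2}$ is the mean of the increasing function $1-\gamma^{-2}$ with weight $h(\mu\gamma)\gamma(\gamma^2-1)^{3/2}d\gamma$. Its $\mu$-derivative is the covariance of that function with $\partial_\mu\ln h=-\gamma\coth(\mu\gamma/2)$. The latter is strictly decreasing in $\gamma$, so the covariance is negative. This proves (D).

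*The coefficients $z_n$ are all positive.* Differentiate $x^2(\Theta-2\Phi)=6\Sigma$ and eliminate $V$ with the first equation in (13). This gives $3(x\Phi)'=(x\Theta)'+18Y/x$. The second equation in (13) then eliminates $\Phi$:

$$(x\Theta'+4\Theta)''+18\,(\partial_x^2+1)\frac Yx=0 .\tag{15}$$

From $Y'=\langle u^4(F+\Theta)\rangle$ and (10) one finds $Y/x=\sum_n(-1)^nt_nx^{2n}/(2n)!$, with $t_n$ as defined in the next equation. Eq. (15) becomes

$$(n+2)z_n=9\,(t_{n-1}-t_n)\quad(n\ge1),\qquad t_n=\frac1{2n+1}\sum_{i=0}^nq_{n-i+2}\,z_i .\tag{16}$$

Solving for $z_n$ gives

$$\Big(n+2+\frac{9q_2}{2n+1}\Big)z_n=9\sum_{i<n}\Big(\frac{q_{n-i+1}}{2n-1}-\frac{q_{n-i+2}}{2n+1}\Big)z_i .\tag{17}$$

No stream is faster than light, so $q_{j+1}\le q_j$. Every bracket on the right is therefore positive, and $z_n>0$ by induction.

Now use $1/9\le q_2\le1/5$, which follows from (9). Eq. (17) gives $z_1\ge2q_2/(1+q_2)\ge1/5$. Summation by parts in (16), with $t_n>0$, gives $\sum_{n\ge1}z_n\le3t_0=3q_2\le3/5$. Thus

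$$\frac65\le Z_1\equiv\sum_{n\ge0}z_n\le\frac85 .\tag{18}$$

In particular the series for $\Theta$ is entire, and it is bounded on $[0,1]$ uniformly in $\lambda$ and $\alpha$.

For $x\ge1$, Eqs. (10) and (12) imply $|\Theta(x)|\le Cx^{-2}(1+\int_0^x|\Theta|)$. Gronwall's inequality then gives

$$|\Theta(x)|\le C(1+x)^{-2}.\tag{19}$$

The function $Z(\omega)=F_0-i\omega\hat\Theta(\omega)$ is therefore analytic in the upper half plane and continuous on its closure. For ${\rm Im}\,\omega>1$, termwise integration gives $Z=\sum z_n\omega^{-2n}$. By analytic continuation and (18),

$$Z(1)=F_0-i\int_0^\infty e^{ix}\,\Theta\,dx=Z_1 .\tag{20}$$

The amplitude on the light cone is real and cannot vanish.

*The kernel* $K(x)=\langle e^{-iux}\rangle_P$ is estimated next. From here on, constants are independent of $\lambda$ for $\lambda\le\lambda_0$, where $\lambda_0$ is small. For larger $\lambda$ they may depend on $\lambda$.

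Consider the closed trapezoid with vertices $\pm1$, $1-de^{i\pi/3}$, and $-1+de^{-i\pi/3}$, where $0<d\le1/2$. In it $|\arg M(\omega)|\le\pi/6$ and $|M|\ge\mu/2$. In that sector

$$|W_4|\le C(1+|M|)^4e^{-{\rm Re}M},\qquad|W_2|\le C(1+|M|)^2e^{-{\rm Re}M},\qquad|W_0|\le C(1+|M|^{-1})e^{-{\rm Re}M}.$$

Eq. (8) continues into the trapezoid as

$$4\rho P=w_4-(b_++b_-)w_2+b_+b_-w_0,\qquad b_-=\frac{L_2}D,\qquad b_+=\frac{L_2+2\pi i\omega w_2}{D+2\pi i\omega w_0}.\tag{21}$$

The denominator of $b_+$ is continuous, and on the upper side it equals $D(u+i0)\ne0$. For each $\lambda$ one can therefore choose $d$ so that both $b_\pm$ are bounded.

For small $\lambda$ one may take $d=1/2$. To see this, write

$$L_j=\frac1{4\pi^2}\int_\mu^\infty hE^j\Big[2v+\omega\ln\frac{\omega-v}{\omega+v}\Big]dE .$$

As a measure in $v$, $hE^jdE$ has density at most $C/\mu^2$. Its total mass is at most $C$ for $j=2$ and $C/\mu$ for $j=0$. Splitting the integral at $|v\mp{\rm Re}\,\omega|=\mu^2$ gives, for $|\omega|\le1$,

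$$|L_2|\le C\ln(1/\mu),\qquad|L_0|\le C\mu^{-1}\ln(1/\mu).$$

Both denominators in (21) are thus $(6\lambda)^{-1}[1+O(\mu\ln\mu)]$, and

$$|b_\pm|\le C\lambda\ln(1/\lambda).\tag{22}$$

Move the integration contour of $K$ to the lower boundary of the trapezoid, and let $\Gamma$ be its right half. Since $P(-\bar\omega)=\overline{P(\omega)}$,

$$K={\rm Re}\big(e^{-ix}\kappa\big),\qquad\kappa(x)=2\int_\Gamma P(\omega)\,e^{-i(\omega-1)x}d\omega .$$

The horizontal piece contributes $O(e^{-\sqrt3dx/2})$, which is $O({\cal E}/x)$. On the slanted piece put $\omega=1-\varepsilon$ with $\varepsilon=se^{i\pi/3}/x$. Then

$$M=M_0+O\Big(\frac{\mu^2}{|M_0|}\Big),\qquad M_0=\frac\mu{\sqrt{2\varepsilon}},\qquad i\varepsilon x-M_0=-e^{-i\pi/6}\Big(s+\sqrt{\frac y{2s}}\Big).$$

The difference $M-M_0$ is bounded there. The last bracket has a single minimum $\frac32y^{1/3}$, at $s=\frac12y^{1/3}$, with second derivative $3y^{-1/3}$. Laplace's method yields

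$$\int_0^\infty s^j(1+|M_0|)^4\,\big|e^{i\varepsilon x-M_0}\big|\,ds\le C(1+y)^{3/2+j/3}e^{-\frac{3\sqrt3}4y^{1/3}} .$$

Hence, for $j\le3$ and all $x\ge0$,

$$|\kappa^{(j)}|\le C\vartheta^j{\cal E},\qquad|K^{(j)}|\le C{\cal E},\qquad\vartheta(x)\equiv\frac{(1+y)^{1/3}}{1+x}.\tag{23}$$

At fixed $\lambda$, the terms in (21) that contain $b_\pm$ are suppressed by $|M|^{-2}$, so that $16\pi^2\rho P=M_0^4e^{-M_0}[1+O(1/|M_0|)]$. Laplace's method then gives

$$\kappa=\frac{e^{-i\pi/4}}{8\pi^2\rho}\sqrt{\frac{2\pi}3}\,\frac{y^{3/2}}x\,\exp\Big(-\frac32e^{-i\pi/6}y^{1/3}\Big)\big[1+O(y^{-1/3})\big].\tag{24}$$

For $\lambda\le\lambda_0$, Eqs. (21) and (22) give instead

$$P=\frac{15}{2\pi^2}W_4(M_0)+O\big(\lambda\ln(1/\lambda)\,(1+|M_0|)^4e^{-{\rm Re}M_0}\big).$$

In the leading term, extend the $\varepsilon$-ray to infinity, which costs $O({\cal E}/x)$. Integrate by parts, take $E=M_0$ as the variable, and rotate the $E$-contour to the real axis. The rotation is allowed because $|e^{iy/2E^2}|\le1$ for $-\pi/6\le\arg E\le0$. The result, for $x\ge1$, is

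$$\kappa=\frac ix\,\frac{15}{4\pi^4}\int_0^\infty E^4h\,e^{iy/2E^2}dE+O\Big(\big[\lambda\ln(1/\lambda)+x^{-1}\big]{\cal E}\Big).\tag{25}$$

*The gravitational feedback* remains to be controlled. Eq. (10) gives

$$\langle u^jF\rangle_P=i^j\big(F_0K^{(j)}+K^{(j+1)}*\Theta\big),$$

where $*$ is the convolution on $[0,x]$. I use the usual splitting argument for subexponential convolutions. By (20),

$$\begin{aligned}|\langle F\rangle_P-Z_1K|\le{}&\int_0^{x/2}|\kappa(x-\xi)-\kappa(x)|\,|\Theta(\xi)|\,d\xi+|\kappa(x)|\int_{x/2}^\infty|\Theta(\xi)|\,d\xi\\&+\int_{x/2}^x|\kappa(x-\xi)|\,|\Theta(\xi)|\,d\xi+\int_0^x|\kappa'(x-\xi)|\,|\Theta(\xi)|\,d\xi .\end{aligned}$$

Call these four terms $I_1,\dots,I_4$.

First let $\alpha=1$. For $\xi\le x/2$ one has $(x-\xi)^{1/3}+\xi^{1/3}-x^{1/3}\ge(2-2^{1/3})\xi^{1/3}$. Consequently, for all $0\le\xi\le x$,

$${\cal E}(x-\xi)\,{\cal E}(\xi)\le\frac{C\,{\cal E}(x)}{1+\min(\xi,x-\xi)} .$$

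With (12) and (23), the ratio $g=|\Theta|/{\cal E}$ therefore obeys $g(x)\le Cx^{-2}(1+\int_0^xg)$ for $x\ge1$. Gronwall's inequality improves (19) to

$$|\Theta|\le C(1+x)^{-2}\,{\cal E}.$$

It also follows that $\langle u^jF\rangle_P=O({\cal E})$ for $j\le2$.

In $I_1$ use $|\kappa(x-\xi)-\kappa(x)|\le C\xi\,\vartheta(x)\,{\cal E}(x-\xi)$. This gives

$$I_1\le C\vartheta{\cal E}\int_0^\infty\frac{\xi\,d\xi}{(1+\xi)^3},\qquad I_2\le\frac{C{\cal E}}{x^2},\qquad I_3\le\frac{C{\cal E}\ln(2+x)}{x^2}.$$

The part of $I_4$ with $\xi\le x/2$ is $O(\vartheta{\cal E})$, and the other part is bounded like $I_3$. The last two terms in (11) are $O({\cal E}/x)$. Altogether,

$$\Delta=4Z_1K+O(\vartheta{\cal E}),\qquad\vartheta=O(x^{-2/3}).$$

Inserting (24) proves (A). Inserting (25) proves (B) for $\alpha=1$.

Now let $\alpha<1$. Eq. (23) implies $|\kappa|\le C/(1+x)$ and $|\kappa'|\le C/(1+x)^2$. With (19), each $I_j$ is then $O(x^{-2}\ln(2+x))$. The last two terms in (11) are $O(x^{-2})$. Together with (25), this completes the proof of (B).

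To prove (C), fix $\lambda>0$. Then $K$ and its derivatives decay faster than any power, so $\langle u^jF\rangle_P=O(x^{-2})$. By (10) and (19) the fluid streams satisfy

$$F(\pm c_s,x)=e^{\mp ic_sx}Z(\pm c_s)+O(1/x),\qquad Z(-c_s)=\overline{Z(c_s)}.$$

Only the plasma contributes to $\Sigma$, so (12) gives

$$\Phi=-\frac{6(1-\alpha)}{x^2}\,{\rm Re}\big(Z(c_s)e^{-ic_sx}\big)+O(x^{-3}),\qquad\Theta=2\Phi+O(x^{-4}).$$

By (8), $\int_0^\infty e^{i\omega x}K'\,dx=-R(\omega)/(4\rho)$. Inserting $\Theta$ into $K'*\Theta$ and using (11), one obtains (5) with

$$B=24(1-\alpha)\Big(\frac{R(c_s+i0)}{2\rho}-1\Big)Z(c_s).\tag{26}$$

The bracket has imaginary part $2\pi c_sP(c_s)>0$. It remains to examine $Z(c_s)$.

The moments $q_j$ are affine in $\alpha$. For complex $\alpha$ near $[0,1]$, Eq. (17) gives $|z_n|\le Cn^{-2}\sum_{i<n}|z_i|$, so the $z_n$ stay bounded. The estimate (19) then holds uniformly, and $Z(c_s)$ is analytic in $\alpha$ near $[0,1]$. At $\alpha=0$ the fluid solution $\Theta=12j_1(c_sx)/(c_sx)$ gives $Z(c_s)=3$. Hence $Z(c_s)$ has at most finitely many zeros in $[0,1]$, which proves (C). I have not excluded such exceptional values.

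*The conclusions* of [1] can now be compared with the full solution.

- The decrease of the superhorizon anisotropic pressure holds at every coupling. Expanding (6) gives $\overline{v^2}=1-\frac54\lambda/\pi^2+\frac{105}{16}(\lambda/\pi^2)^{3/2}+\dots$, in agreement with the superhorizon results of [5].
- At weak coupling the leading subhorizon corrections depend on $y\simeq\lambda x$. This is why perturbation theory fails at $x\sim1/\lambda$.
- For $y\ll1$, Eq. (4) gives the phase speed $1-5\lambda/(8\pi^2)$ found in [3]. The speed does not keep this value. For the pure plasma it tends to one, as $1-\frac14(\mu/x)^{2/3}$.
- The weight $15E^4h/(4\pi^4)$ in (4) has unit integral, so the leading term never exceeds $4Z_1/x$. Damping weaker than $1/x$ is a transient, of relative size at most $O(\lambda\ln(1/\lambda))$ at weak coupling.
- At late times the pure plasma is damped faster than any power of $x$. In a mixture it follows the sound wave of the fluid with an amplitude of order $x^{-2}$.

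How far do these results reach beyond the model (1)? The following remarks are estimates and are not proved here. At finite $N$ collisions occur at a rate of order $\lambda^2T/N$, so the solution applies while this rate is small compared with the Hubble rate. The running coupling changes $\mu$ by a relative amount of order $\lambda\ln x$, which is small throughout the crossover at weak coupling.

For neutrinos the amplitude bound (18) holds as it stands, since its proof covers free streaming, $P=1/2$. With the rough identification $\lambda\sim G_FT^2\approx10^{-11}$ suggested in [1], the stronger damping would begin only at $k\eta\gtrsim10^{11}$. A four-fermion interaction is not conformally invariant, however, and would require its own response function.
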